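\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\RP}{{\bf RP}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Tor}{{\rm Tor}\,}
\begin{document}

\begin{center}
{\Large\bf An ${\cal N}=1$ Triality beyond Spectrum Matching}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We correct and strengthen the ${\cal N}=1$ triality proposed in \cite{Mi} between the heterotic string on the Enriques Calabi-Yau, $M$-theory on a barely $G_2$ manifold, and F-theory. The heterotic and $M$-theory vacua are both shown to have a non-abelian discrete gauge group, which is extraspecial of order 32. In $M$-theory this depends on a non-zero cup product of torsion classes. We then show that a $\Z_4$ R-symmetry fixes all 247 moduli, axions included, so that the full non-perturbative superpotential vanishes. The spectrum match and the vanishing extend to two further models with five-branes. On the F-theory side, we prove that the 4-fold with Hodge numbers $(12,128,108)$ predicted in \cite{Mi} does not exist. We give a 4-fold that does reproduce the spectrum, and resolve the puzzle raised there about orbifolds of $CY_3(3,243)\times T^2$.
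\end{abstract}

\section{Introduction}

Dualities between four-dimensional ${\cal N}=1$ vacua are usually tested by counting massless multiplets. Such a count does not see torsion in cohomology, and it does not say whether the fields stay massless once instantons are included. We address both points for one of the oldest examples.

Starting from an ${\cal N}=2$ pair of \cite{KV}, Vafa and Witten \cite{VW} related the heterotic string on the Enriques Calabi-Yau $(K3\times T^2)/\Z_2$ of \cite{FHSV} to a type IIA orientifold of $CY_3(3,243)$. Misra \cite{Mi} lifted the orientifold to $M$-theory on a barely $G_2$ manifold \cite{HM}, and found 247 chiral multiplets and no vector multiplets on each side. Assuming that a smooth F-theory dual without three-branes exists, he deduced that it is an elliptic Calabi-Yau 4-fold over $\CP^1\times\cE$, with $\cE$ an Enriques surface, and that
\begin{equation}\label{claim}
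(h^{1,1},h^{2,1},h^{3,1})=(12,128,108),\qquad \chi=0 .
\end{equation}
He left open the construction of this 4-fold, its relation to $CY_3(3,243)\times T^2$, and the superpotential.

Since then, Braun and Sch\"afer-Nameki \cite{BS} have matched heterotic, $M$- and F-theory spectra for a large class of twisted connected sum $G_2$ manifolds. In \cite{Betal} an infinite family of instanton contributions was carried through that duality chain. Palti, Vafa and Weigand \cite{PVW} found orbifolds of theories with more supersymmetry in which every instanton has extra zero modes, so that the superpotential vanishes. They stress that being such an orbifold is not sufficient, and gaugino condensation does occur in relatives of the Vafa-Witten pair \cite{KS}. Atiyah and Witten \cite{AW} observed that an orientation-reversing isometry of a $G_2$ manifold is an R-symmetry, and used this to exclude a superpotential in non-compact examples. A similar cancellation appears in Joyce's conjectural count of associative 3-folds \cite{J}. We use their idea. On a compact manifold it is incomplete, because the symmetry could shift an axion by half a period, or be broken by a half-integral seven-form flux.

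Torsion cycles of a $G_2$ manifold give discrete gauge symmetries \cite{CIM}. Cup products can make such symmetries non-abelian \cite{GRW,BCMRU}, and a type IIB Calabi-Yau example was given in \cite{BCDP}. We know of no earlier example in which this effect has been matched across a compact heterotic/$M$-theory duality.

In Section {\bf 2}, we place the model of \cite{Mi} in a family with $p=0,1,2$ five-branes and match the spectra. We compute the relevant torsion in the cohomology of the 7-manifold, and compare the discrete gauge groups for $p=0$. We then exclude the two shifts just mentioned and obtain $W\equiv0$ for all three models. In Section {\bf 3}, we rule out (\ref{claim}) and give the F-theory duals. Section {\bf 4} says what remains open. The geometric statements are proved. The physical ones follow from them by standard rules, which we cite where they are used, and Section {\bf 2} does not assume the duality that it tests.

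\section{M-Theory Dual}

We begin with the heterotic background. Let $S$ be a K3 surface with an Enriques involution $g$, let $\cE=S/g$, and let $v$ be the coordinate on $T^2$. Then
\begin{equation}
Y=(S\times T^2)/(g,\ v\to-v)
\end{equation}
has $h^{1,1}=h^{2,1}=11$. Take an $E_8$ instanton $V$ on $S$ of instanton number $12-p$. The gauge bundle is $V\oplus g^*V$, with $g$ exchanging the two $E_8$'s. The Bianchi identity requires $p$ five-branes on $T^2$ fibers of $Y\to\cE$. For $p\leq2$ a generic $V$ breaks $E_8$ completely \cite{MV}, and $p=0$ is the model of \cite{VW,Mi}.

By the index theorem, $V$ has $60(12-p)-2\cdot248=224-60p$ complex moduli. A five-brane on $T^2$ gives one vector and three chiral multiplets. Adding the dilaton and the 22 moduli of $Y$, one gets
\begin{equation}\label{spec}
n_V=p,\qquad n_C=247-57p .
\end{equation}

For the $M$-theory background, consider on $\CP^1\times\CP^1$ the free involution
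\begin{equation}\label{sigma}
\sigma(u,z)=(-1/\bar u,\ \pm1/\bar z).
\end{equation}
Our results hold for either sign.\footnote{The involution of \cite{VW,Mi} acts on $F_2$, the resolution of the cone $x_1^2+x_2^2+x_3^2=0$ in $\CP^3$, by complex conjugation. Adding $\epsilon^2x_4^2$ to the equation deforms it to (\ref{sigma}) with the minus sign.} Let $B$ be the blow-up of $\CP^1\times\CP^1$ at $p$ generic pairs of points exchanged by $\sigma$. It is a del Pezzo surface, with canonical bundle $K$ and $K^2=8-2p$. Let $X$ be the Calabi-Yau 3-fold
\begin{equation}\label{weier}
y^2=x^3+f_4x+f_6,\qquad f_k\in H^0(B,K^{-k}),
\end{equation}
with $f_k$ generic and real with respect to $\sigma$. It is smooth because real sections are Zariski dense, and $\sigma$ lifts to a free antiholomorphic involution of $X$.

We need three divisors on $X$. They are the zero section $s$, the fiber $F$ of the K3 fibration $u:X\to\CP^1$, and the preimage $\ell$ of the $\sigma$-invariant curve $z=1$ (plus sign) or $z=u$ (minus sign). They satisfy
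\begin{equation}\label{int}
s^2F=-2,\qquad s\,\ell\,F=1,\qquad \ell^2F=0 .
\end{equation}

The integral homology of $X$ in low degree follows from the Lefschetz theorem of \cite{GM}: if a smooth connected $n$-fold maps to projective space with finite fibers, the preimage of a generic hyperplane has the same homotopy and homology groups in degrees below $n-1$. Apply it to the total space of $K^{-2}\oplus K^{-3}$, mapped by all monomials of the long Weierstrass form. Then $X\setminus s$ is simply connected and $H_2(X\setminus s)=H_2(B)$. The Gysin sequence of $s$ gives $H_2(X)=H_2(B)\oplus\Z$. So $X$ is simply connected, $H^3(X;\Z)$ is torsion-free, and as a $\sigma$-module
\begin{equation}\label{H2}
H^2(X;\Z)=\Z_-^3\oplus\Z[\Z_2]^p .
\end{equation}
Here $\Z_-$ is the sign module, the first summand has basis $s,\ell,F$, and the second comes from the exceptional curves. Since $\chi(X)=-60K^2$ \cite{KLRY}, we have $h^{2,1}(X)=243-58p$.

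Choose a K\"ahler class that is odd under $\sigma$. Uniqueness of the Ricci-flat metric gives $\sigma^*J=-J$ exactly, and we normalize $\sigma^*\Omega=\bar\Omega$. The barely $G_2$ manifold and its 3-form are
\begin{equation}
\cZ=(X\times S^1)/(\sigma,\ \theta\to-\theta),\qquad \phi=J\wedge d\theta+{\rm Re}\,\Omega .
\end{equation}
Counting invariant forms gives $b_2(\cZ)=p$ and $b_3(\cZ)=(244-58p)+(3+p)$. This agrees with (\ref{spec}).

\medskip
We turn to the torsion in the cohomology of $\cZ$. The group $\pi_1(\cZ)=\Z_2*\Z_2$ is generated by the deck transformations $\gamma_0,\gamma_\pi$ of $X\times\R$ that reflect $\theta$ about $0$ and $\pi$. Hence $H^6(\cZ;\Z)=H_1(\cZ;\Z)=\Z_2^2$, and the $\theta$-circle represents the non-trivial element $\gamma=\gamma_0\gamma_\pi$.

Let $N=X/\sigma$, a non-orientable 6-manifold whose orientation system is $\Z_-$. The circle bundle $\cZ\to N$ has the section $\theta=0$, so its Gysin sequence splits:
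\begin{equation}\label{gysin}
H^n(\cZ;\Z)=H^n(N;\Z)\oplus H^{n-1}(N;\Z_-).
\end{equation}
Let $t$ generate $H^1(N;\Z_-)=\Z_2$. It is pulled back by the K3 fibration $N\to\RP^2$. Thus $t^3=0$, and $t^2$ is dual to $F$ modulo 2.

Consider the multiplicative spectral sequence
\begin{equation}
E_2^{i,j}=H^i(\Z_2;H^j(X)\otimes\Z_\pm)\ \Longrightarrow\ H^{i+j}(N;\Z_\pm).
\end{equation}
Its bottom row is $\Z[t]/(2t)$, with $t^i$ twisted for odd $i$, and its row $j=1$ vanishes. The free summand of (\ref{H2}) contributes only to $i=0$. The divisors $s$ and $\ell$ are $\sigma$-invariant, so they descend to $H^2(N;\Z_-)$ and $d_3s=d_3\ell=0$. On the other hand $d_3F=t^3$, by naturality from $\CP^1\to\RP^2$, where nothing else can kill $t^3$.

With twisted coefficients, $E^{2,0}$ and $E^{1,2}$ vanish and $E^{3,0}$ is killed. So $H^2(N;\Z_-)$ and $H^3(N;\Z_-)$ inject into $H^*(X;\Z)$ and are torsion-free. Universal coefficients and Poincar\'e duality then give
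\begin{equation}
\Tor H^4(N;\Z)\cong\Tor H_3(N;\Z)\cong\Tor H^3(N;\Z_-)=0 .
\end{equation}
With untwisted coefficients, $E^{3,0}=0$ and $E^{1,2}=\Z_2^3$ has basis $ts,t\ell,tF$. Since $d_3(tF)=t^4$, the part that survives is spanned by $ts$ and $t\ell$.

For $D,D'\in\{s,\ell\}$, the product $t^2DD'$ in $H^6(N;\Z)=\Z_2$ equals $DD'F$ modulo 2. The generator of $H^6(N;\Z)$ is dual to a point, so its pull-back to $\cZ$ is dual to $\gamma$. Writing $\xi_1=ts$ and $\xi_2=t\ell$, and using (\ref{int}) and (\ref{gysin}), we arrive at
\begin{equation}\label{tors}
\begin{gathered}
\Tor H^3(\cZ;\Z)=\langle\xi_1,\xi_2\rangle=\Z_2^2,\qquad \Tor H^4(\cZ;\Z)=0,\\
\xi_1\cup\xi_2=\gamma,\qquad \xi_1^2=\xi_2^2=0 .
\end{gathered}
\end{equation}

\medskip
We can now compare the discrete gauge groups, for $p=0$ and generic moduli. We count the bosonic symmetries that commute with supersymmetry and come from isometries or from gauge transformations with flat parameter.

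On the heterotic side the gauge bundle has no automorphisms, and a generic Enriques metric has no isometries. The isometries of $Y$ preserving its holomorphic 3-form are therefore generated by the translations $\kappa_1,\kappa_2$ of $v$ by half-periods. The $B$-field contributes $H^1(Y;U(1))$, and its dual contributes $H^5(Y;U(1))=0$.

The group $\pi_1(Y)$ is generated by $g$ and the lattice translations $\tau_1,\tau_2$, with $g\tau_ig=\tau_i^{-1}$. So $H^1(Y;U(1))=\Z_2^3$, with characters $\chi_0,\chi_1,\chi_2$ dual to $g,\tau_1,\tau_2$. Conjugation by $\kappa_i$ sends $g$ to $\tau_ig$, and hence
\begin{equation}
\kappa_i\,\chi_j\,\kappa_i^{-1}=\chi_j\,\chi_0^{\delta_{ij}} .
\end{equation}
The quotient $Y/\langle\kappa_1,\kappa_2\rangle$ is again an Enriques Calabi-Yau. We take the $B$-field to be pulled back from it, so that the extension splits:
\begin{equation}\label{Ghet}
\Gamma_{het}=\Z_2^3\rtimes\Z_2^2=(D_4\times D_4)/\Z_2 .
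\end{equation}
Here $D_4$ is the dihedral group of order 8. The group (\ref{Ghet}) is familiar from $T^2/\Z_2$ orbifolds \cite{KNPRR}. It is extraspecial of order 32: its center and commutator subgroup are the same $\Z_2$, and the quotient is $\Z_2^4$.

On the $M$-theory side, an isometry preserving $\phi$ lifts to $X\times\R$. Up to deck transformations, it is a shift of $\theta$ by a multiple of $\pi$, times an automorphism of $X$ preserving $J$ and $\Omega$. For generic $J$ this automorphism is trivial on $H^2(X)$, so it preserves the section and the elliptic fibration. For generic $f_k$ it is then the identity or $y\to-y$, and the latter reverses $\Omega$. The only non-trivial isometry is thus $\kappa:\theta\to\theta+\pi$.

The 3-form $C$ contributes $H^2(\cZ;U(1))=\langle\xi_1,\xi_2\rangle$, and its dual 6-form contributes $H^5(\cZ;U(1))=H_1(\cZ)$. Because of the Chern-Simons term, two gauge transformations of $C$ commute to a gauge transformation of the 6-form \cite{CJLP}. For torsion classes the commutator is the cup product, as in \cite{GRW,BCMRU}. To check the coefficient, expand $C$ with discrete gauge fields $A_i$ along $\xi_i$, and a discrete 2-form $\beta$ along a class in $H^1(\cZ;\R/\Z)$. In $\frac16\int C\,G\,G$ the six orderings cancel the $\frac16$. What is left is $\int\beta A_1A_2$, times the pairing of that class with $\xi_1\cup\xi_2$. Lifts $\hat\xi_i$ to the gauge group $\Gamma_M$ therefore commute with $H_1(\cZ)$, and by (\ref{tors})
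\begin{equation}\label{comm}
[\hat\xi_1,\hat\xi_2]=\gamma,\qquad |\Gamma_M|=2\cdot4\cdot4=32 .
\end{equation}

The isometry $\kappa$ exchanges $\gamma_0$ and $\gamma_\pi$, so its fixed subgroup in $H_1(\cZ)$ is $\langle\gamma\rangle$. It fixes the $\xi_i$, which come from $N$. The quotient $\cZ/\kappa$ is a manifold of the same kind as $\cZ$, and we may pull the flat $C$-field back from it.\footnote{Flat $C$-fields exist by (\ref{wM}) below. They form a connected family because $\Tor H^4=0$, so this choice loses no generality.} Then $\kappa$ has a lift $\hat\kappa$ with $\hat\kappa^2\in H_1(\cZ)$. As $\hat\kappa^2$ commutes with $\hat\kappa$, it lies in $\langle\gamma\rangle$.

Write $\hat\kappa\hat\xi_i\hat\kappa^{-1}=\hat\xi_i\mu_i$ with $\mu_i\in H_1(\cZ)$. Conjugating twice gives $\mu_i\,\kappa(\mu_i)=1$, so $\mu_i\in\langle\gamma\rangle$. Squaring shows that $\hat\xi_i^2\in H_1(\cZ)$ is fixed by $\kappa$, so it too lies in $\langle\gamma\rangle$. It follows that $\Gamma_M/\langle\gamma\rangle=\Z_2^4$, with basis $\gamma_0,\hat\kappa,\hat\xi_1,\hat\xi_2$. In this basis the commutator pairing is
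\begin{equation}
\begin{pmatrix}0&1&0&0\\ 1&0&*&*\\ 0&*&0&1\\ 0&*&1&0\end{pmatrix},
\end{equation}
which has Pfaffian 1 whatever the starred entries are.

Hence {\it $\Gamma_M$, like $\Gamma_{het}$, is extraspecial of order 32}. There are two such groups. They have the same character table, with sixteen singlets and one four-dimensional representation, so the two vacua have the same charges and fusion rules. The ingredients do not match one by one: $Y$ has four such isometries and $|H_1|=8$, while $\cZ$ has two and $|H_1|=4$. If the cup product in (\ref{tors}) were zero, the center of $\Gamma_M$ would have order 8 and the test would fail.

\medskip
We come to the superpotential, for $p=0,1,2$. Let $\iota$ be the involution $y\to-y$ of $X$. It commutes with $\sigma$. It acts trivially on (\ref{H2}), so it is an isometry. It acts as $-1$ on $H^3(X)$, since $X/\iota$ is a $\CP^1$-bundle over $B$. In particular it acts trivially on $H^1(T_X)$ and persists under all deformations. Define
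\begin{equation}
r=(\iota,\ \theta\to-\theta):\cZ\to\cZ .
\end{equation}
Then $r^*\phi=-\phi$, and $r^*=-1$ on $H^3(\cZ;\R)$. Since $r$ reverses the orientation, it gives a symmetry ${\cal R}$ of $M$-theory when combined with $C\to-C$. This parity symmetry is free of anomalies \cite{FH}. In four dimensions ${\cal R}$ is an R-symmetry that changes the sign of the superpotential \cite{AW}, so it acts on the supercharge by $\pm i$. It fixes all metric moduli. It remains to show that it fixes the axions, and that the flux can be set to zero.

The axions need care because the flux $G$ is quantized with a shift by $w_4/2$ \cite{W,FH}. Flat $C$-fields thus form a torsor over $H^3(\cZ;\R/\Z)$, with no preferred origin. By (\ref{tors}) this group is the connected torus $H^3(\cZ;\R)/H^3(\cZ;\Z)$, on which $-r^*$ is the identity. So ${\cal R}$ acts on the axions by a translation. If the translation were non-zero, it could cancel the sign of an instanton term and allow that term in $W$. It is zero if some flat $C$-field is invariant, which is the case if $w_4$ vanishes on the mapping torus
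\begin{equation}
M_r=(\cZ\times\R)/(r,\ {\rm unit\ shift}).
\end{equation}

We compute the total Stiefel-Whitney class of $M_r$. Let $a,b\in H^1(M_r;\Z_2)$ be the classes of the $\sigma$ and $r$ identifications, so that $b^2=0$. A complex line bundle $L$ on $X$, with an antilinear action of $\sigma$ and a commuting linear action of $\iota$, descends to a real 2-plane bundle on $M_r$. This bundle has $w=1+a+e(L)$, where the twisted first Chern class $e(L)$, taken modulo 2, is additive in $L$. Let $\varepsilon$ be the trivial line bundle with $\iota=-1$. Then $w(\varepsilon)=(1+b)(1+a+b)$, so $e(\varepsilon)=ab$.

Equation (\ref{weier}) embeds $X$ in a $\CP^2$-bundle over $B$, with $x=x_1/x_0$ and $y=x_2/x_0$. The Euler and normal bundle sequences give an equivariant isomorphism of smooth bundles
\begin{equation}\label{euler}
T_X\oplus\cO\oplus\bigl(\cO(3)\otimes K^{-6}\bigr)\cong
T_B\oplus\cO(1)\otimes\bigl(\cO\oplus K^{-2}\oplus K^{-3}\varepsilon\bigr).
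\end{equation}
Put $h=e(\cO(1))$ and $c=e(K)$. The sections $x_0$ and $x_2$ have no common zero on $X$, so $h(h+c+ab)=0$. Then (\ref{euler}) gives
\begin{equation}
w(T_X)=w(T_B)\,\frac{(1+a+h)(1+a+h+c+ab)}{1+a}=w(T_B)\,(1+a+c+ab).
\end{equation}

The bundle $T_B$ is pulled back from the closed orientable 4-manifold $B/\sigma$. Wu's formula gives $w(T_B)=1+q+q^2$, where $q=w_2(B/\sigma)$ and $q^3=0$. The splitting principle gives $w(T_B)=(1+a)^2+(1+a)c$ up to degree 3. Comparing the two, $q=a^2+c$ and $ac=0$. The $\theta$ direction contributes a factor $1+a+b$, and
\begin{equation}
(1+a+c+ab)(1+a+b)=(1+b)(1+a^2+c)+ac=(1+b)(1+q).
\end{equation}
Therefore
\begin{equation}\label{wM}
w(M_r)=(1+b)(1+q)(1+q+q^2)=1+b .
\end{equation}
So $w_2(M_r)=w_4(M_r)=0$, and ${\cal R}$ fixes every flat $C$-field on $\cZ$.

The seven-form flux through $\cZ$ adds a constant to $W$ \cite{BW} and is odd under ${\cal R}$. We have to check that its quantization law allows the value zero. Choose a spin 8-manifold $U$ with boundary $\cZ$ over which the $C$-field extends, with a product metric near the boundary. This is possible since $\Omega_7^{spin}(K(\Z,4))=0$ \cite{St}. In units where fluxes have integer spacing, the Bianchi identity $dG_7=\frac12G^2-I_8$ shifts the allowed values of the flux by
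\begin{equation}
\Theta=\int_U\Bigl(\frac12G^2-I_8\Bigr)\ \ {\rm mod}\ 1,\qquad
I_8=\frac{4p_2-p_1^2}{192}=\frac18L_2-2\hat A_2 .
\end{equation}
The Atiyah-Patodi-Singer theorem \cite{APS} gives $\int L_2={\rm sign}(U)+\eta_{sig}$ and $2\int\hat A_2=\eta_{Dirac}$ modulo 1. (The same combination of $\eta$-invariants defines the $G_2$ invariant of \cite{CGN}.) Both $\eta$-invariants vanish, because $r$ reverses the orientation and preserves the spin structure defined by $\pm\phi$. So $\int I_8={\rm sign}(U)/8$ modulo 1.

Next, $2G$ represents an integral lift of $w_4(U)$, which is the fourth Wu class of $U$. Its restriction to $\cZ$ is torsion, and hence zero by (\ref{tors}). So it lies in the image of $H^4(U,\partial U;\Z)$ in $H^4(U;\Z)$. Modulo torsion this image is a unimodular lattice, again because $H^4(\cZ;\Z)$ is torsion-free, and $2G$ is a characteristic vector in it. The square of such a vector equals the signature modulo 8. Thus $\frac12\int G^2={\rm sign}(U)/8$ modulo 1, and $\Theta=0$.

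The vacua without flux therefore exist, and ${\cal R}$ fixes each of them. All $n_C$ chiral multiplets $\Phi$ are neutral under an exact symmetry under which $W$ is odd. So $W(\Phi)=-W(\Phi)$, that is,
\begin{equation}\label{W0}
W\equiv0 .
\end{equation}
For $p>0$ the vector multiplets are odd under ${\cal R}$, since $r^*=1$ on $H^2(\cZ;\R)$, and this forbids Fayet-Iliopoulos terms. Hence, away from loci with extra light states, {\it the three models have exact ${\cal N}=1$ Minkowski moduli spaces, of complex dimensions 247, 190 and 133}.

No count of zero modes enters this argument. That matters here, because a $\sigma$-invariant rational curve in $X$, such as $s\cap\ell$, gives an associative cycle $\RP^3\#\RP^3$ in $\cZ$. This is a rational homology sphere, which is the topology that can contribute to $W$ \cite{HM}.

The heterotic counterpart of ${\cal R}$ is $v\to-v$. It reverses the holomorphic 3-form and the five-brane photons. It fixes the moduli of $Y$, of $V$ and of the five-branes. Our result predicts that the dilaton axion is not shifted either. This requires the $\Z_4$ anomaly to cancel without a Green-Schwarz term, which we can check.

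The anomaly takes values in $\Z_{16}$, is detected on $\RP^5$, and is $\pm1$ for a Weyl fermion of charge $\pm1$ \cite{GEM}. The gravitino has charge 1, and its anomaly is that of a spinor twisted by $T-2$, with $T$ the tangent bundle \cite{FH}. On $\RP^5$ we have $T-2=6\lambda-3$, where twisting by the real line bundle $\lambda$ reverses the charge. So the gravitino contributes $-9$. The chiral fermions and the gaugini all have charge $-1$. A photon that is odd under the symmetry contributes 56 times the anomaly of a Weyl fermion \cite{HTY}, that is, 8 modulo 16. The total is
\begin{equation}
-9-(247-57p)-p+8p=-256+64p=0\ \ {\rm mod}\ 16,
\end{equation}
as required.

\section{F-Theory Dual}

We first show that (\ref{claim}) cannot be realized. Let $X_4$ be a smooth projective 4-fold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$, as the Hodge number relations used in \cite{Mi} assume. Then $\chi(\cO_{X_4})=2$. Suppose that $X_4$ has a genus one fibration over a base birational to $\CP^1\times\cE$. No section is needed.

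After blowing up $X_4$ we get a morphism $\pi$ to $\cE$ with connected fibers. The line bundle $\pi^*K_\cE$ has trivial square. It is itself non-trivial, because $H^0(\pi^*K_\cE)=H^0(K_\cE)=0$. Blowing up does not change the fundamental group, so $\pi_1(X_4)\neq1$.

The rest is a standard use of the Beauville-Bogomolov theorem \cite{Be}, of the kind made in \cite{OS}. The theorem says that some unramified cover of $X_4$, of finite degree $d$, is a product of a torus with simply connected Calabi-Yau and hyperk\"ahler manifolds. This cover has $\chi(\cO)=2d\neq0$, so it has no torus factor. It is therefore the universal cover, and $d\geq2$. It must be a Calabi-Yau 4-fold, a hyperk\"ahler 4-fold or $K3\times K3$, which have $\chi(\cO)=2,3,4$ respectively. Only the last is possible, and so
\begin{equation}\label{nogo}
X_4=(K3\times K3)/\Z_2,\qquad h^{2,1}(X_4)=0,\qquad \chi(X_4)=288 .
\end{equation}
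Hence {\it the 4-fold proposed in \cite{Mi} does not exist}.

The step that fails in \cite{Mi} is the inference from the absence of five-branes to $\chi=0$. Instantons on seven-branes also carry three-brane charge \cite{BJPS}, so the tadpole condition of \cite{SVW} reads
\begin{equation}\label{tad}
\frac{\chi(X_4)}{24}=n_{D3}+n_{inst}.
\end{equation}

The right 4-fold follows from the eight-dimensional duality. The heterotic string on $T^2$ with unbroken $E_8\times E_8$ corresponds to the elliptic K3 surface \cite{MV}
\begin{equation}
S':\quad y^2=x^3+\alpha\,\zeta^4x+\zeta^5+\alpha'\zeta^6+\zeta^7 .
\end{equation}
The involution $j(x,y,\zeta)=(x/\zeta^4,\,y/\zeta^6,\,1/\zeta)$ preserves this equation. It exchanges the $E_8$ fibers at $\zeta=0,\infty$ and reverses $dx\wedge d\zeta/y$. It thus represents the reflection of $T^2$ combined with the exchange of the $E_8$'s. We take
\begin{equation}\label{X4}
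X_4=(S\times S')/(g,j)\ \longrightarrow\ B_3={\bf P}(\cO\oplus K_\cE).
\end{equation}
The twist by $K_\cE$ arises because $(\zeta-1)/(\zeta+1)$ is odd under $j$. The untwisted base $\CP^1\times\cE$ belongs to models in which the $E_8$'s are not exchanged.

The two $E_8$ loci descend to a single stack of seven-branes on a copy of $S$, on which we place the bundle $V$. Condition (\ref{tad}) becomes $12=n_{D3}+(12-p)$, so there are exactly $p$ three-branes, one for each five-brane. Since $h^{2,1}(B_3)=0$ and $V$ breaks $E_8$ completely, the only vector multiplets are the $p$ on the three-branes.

Chiral multiplets come from the $h^{1,1}(B_3)=11$ K\"ahler moduli, the ten complex moduli of $\cE$, the parameters $\alpha,\alpha'$, the moduli of $V$, and the three-brane positions. There are no others, since $h^{2,1}(X_4)=0$ and $H^0(S,{\rm ad}\,V\otimes K_S)=0$. Thus
\begin{equation}
n_C=11+10+2+(224-60p)+3p=247-57p,
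\end{equation}
in agreement with (\ref{spec}).

There remains the puzzle of \cite{Mi}. The ${\cal N}=2$ parent is F-theory on $X\times T^2$, so a free quotient of $X\times T^2$ ought to describe the ${\cal N}=1$ model, yet the Calabi-Yau 4-fold is not such a quotient. To resolve it, follow the involution through the duality between $M$-theory on $X$ and F-theory on $X\times S^1$. Momentum on the F-theory circle is membrane charge on the elliptic fiber. Since $\sigma$ reverses the orientation of that fiber, this circle is reflected along with $\theta$. The quotient is therefore
\begin{equation}\label{M8}
M_8=(X\times T^2)/(\sigma,-1).
\end{equation}
It is a free quotient, as expected. But it is non-orientable, so it has no Hodge numbers to compare.

Setting $b=0$ in the calculation leading to (\ref{wM}) gives $w(M_8)=1+a$. So $w_2=w_4=0$, and $M_8$ carries a ${\rm Pin}^+$ structure and a flat $C$-field. As a check, $M$-theory on $M_8$ should give the circle reduction of (\ref{spec}). The metric has $(3+p)+(243-58p)+3$ moduli. The $C$-field is expanded in forms that are odd under the involution, which gives $(244-58p)+2p$ scalars and $3+p$ vectors. The total is
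\begin{equation}
496-112p=2(n_C+n_V+1)
\end{equation}
bosonic degrees of freedom, the extra multiplet being that of the radius.

The descriptions (\ref{X4}) and (\ref{M8}) differ because they dualize different tori in $S\times T^2$. The first uses the $T^2$ factor, and the second uses the fiber of $S$.

\section{Conclusion}

The heterotic/$M$-theory pair of \cite{VW,Mi} passes tests that are finer than a count of multiplets. Both sides have an extraspecial gauge group of order 32 and a $\Z_4$ R-symmetry. The latter makes the $M$-theory superpotential vanish exactly, in the original model and in two models with five-branes. The triality holds at the level of spectra once the 4-fold (\ref{claim}) is replaced by (\ref{X4}) with instantons on the seven-branes, or by (\ref{M8}). These results test the dualities and do not prove them.

We have not determined which of the two extraspecial groups $\Gamma_M$ is. This depends on the squares $\hat\xi_i^2$, and so on the quadratic refinement of the cup product defined by the Chern-Simons term. The natural candidate $\frac12D^2F$ modulo 2 would give exactly (\ref{Ghet}), but we have not derived it. It would also be interesting to obtain the discrete gauge group directly in F-theory, and to identify the heterotic datum that corresponds to the sign in (\ref{sigma}).

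\end{document}
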